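\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Op}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\prep}[1]{{}^\circ #1}

\begin{document}
\title[Exact formulas for bipolars of operators]{Exact formulas in the duality between operators and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

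\begin{abstract}
We describe the operators whose $X$-valued extension is contractive whenever those of a given class $B$ are. If $B$ consists of operators between $L_p$ spaces of norm at most $\theta<1$, they are exactly the operators $a+bS(1-dS)^{-1}c$, where $S$ is an ultraproduct of direct sums of elements of $B$ and $a,b,c,d$ are the blocks of a regular contraction. For arbitrary $B$, the best constant for an operator with finite dimensional domain is computed by exact factorizations.

This sharpens the bipolar theorem of de la Salle. The factorization theorem also extends it from $L_p$ spaces to arbitrary Banach function lattices, a setting in which every class of Banach spaces closed under finite representability is a polar. Examples show that neither $\theta<1$ nor the finite dimension can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, the scalar field $\K$ is $\R$ or $\C$, and a number $1\le p<\infty$ is fixed.

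Type, cotype, $K$-convexity and the UMD property of a Banach space $X$ all say that some scalar operator stays bounded when it acts on $X$-valued functions. We want to know when inequalities of this kind imply another one. The answer should be a recipe that builds the last operator out of the first ones.

Let $\Op$ be the class of linear maps $T$ from a subspace $\dom(T)$ of an $L_p$ space to an $L_p$ space. We call $T$ \emph{full} if its domain is the whole space. Let $\|T_X\|\in[0,\infty]$ be the norm of $T\otimes\id_X$ on $\dom(T)\otimes X$, for the norms of $L_p(X)$. The operator $T$ is \emph{regular} if $\|T\|_\reg:=\sup_X\|T_X\|$ is finite, and is a \emph{regular contraction} if $\|T\|_\reg\le1$.

\begin{defn}\label{defn:polar}
For a nonempty class $B\subset\Op$ and a nonempty class $A$ of Banach spaces, put
\[\prep B=\{X:\ \|S_X\|\le1\ \ \forall S\in B\},\qquad A^\circ=\{T\in\Op:\ \|T_X\|\le 1\ \ \forall X\in A\},\]
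and $\|T\|_B=\sup_{X\in\prep B}\|T_X\|$. The \emph{bipolar} of $B$ is the class $(\prep B)^\circ$ of all $T$ with $\|T\|_B\le1$.
\end{defn}

For full operators this duality was put forward by Pisier, who raised the problem of describing the bipolar of a class of operators \cite[Problem 4.1]{PisierMemoir}. Bipolars of classes of spaces had been described by Hernandez \cite{Hernandez}. For operators, the best description known to us is the following one. (Our references to \cite{dlS} are to its arXiv version, where the measure spaces are standard.)

\begin{thm}[de la Salle {\cite[Theorem 1.6]{dlS}}]\label{thm:dlS}
An operator $T\colon\dom(T)\subset L_p(\Omega_1)\to L_p(\Omega_2)$ is in the bipolar of $B$ if and only if, for all $f_1,\dots,f_n\in\dom(T)$ and $\varepsilon>0$, there is a relation $W(g_i,k_i)=(g_i',k_i)$, $1\le i\le n$, in which
\begin{itemize}
\item $g_i\in L_p(\Omega_1\times[0,1])$ and $g'_i\in L_p(\Omega_2\times[0,1])$ are within $\varepsilon$ of $f_i$ and $Tf_i$, and $k_i\in L_p([0,1])$;
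\item up to spatial isometries on both sides, $W$ is a finite $\ell_p$-direct sum of a regular contraction and of elements of $B$.
\end{itemize}
\end{thm}

Spatial isometries are those generated by changes of density and equimeasurable rearrangements. This criterion has four limitations. It is approximate, and treats finitely many vectors at a time. It requires the cancellation of auxiliary functions $k_i$. It goes through operators on subspaces even when $T$ and the elements of $B$ are full. Finally, it only sees properties that are stable under $\ell_p$-direct sums. The purpose of this paper is to remove these limitations as far as this is possible.

Our first main result is an identity valid on the whole domain of $T$, with no error term.

\begin{thm}\label{thm:realization}
Let $B\subset\Op$ satisfy $\theta:=\sup_{S\in B}\|S\|<1$, and let $T\colon\dom(T)\subset L\to L'$ be in $\Op$. The following are equivalent.
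\begin{enumerate}
\item\label{r1} $T$ is in the bipolar of $B$.
\item\label{r2} There are an ultraproduct $S\colon\dom(S)\subset M\to M'$ of finite $\ell_p$-direct sums of elements of $B$, and a bounded linear map $h\colon\dom(T)\to\dom(S)$, such that
\[(f,Shf)\in L\oplus_pM'\ \longmapsto\ (Tf,hf)\in L'\oplus_pM\qquad(f\in\dom(T))\]
is a regular contraction.
\end{enumerate}
If $T$ and the elements of $B$ are full, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item\label{r3} There are such an ultraproduct $S$ and a full regular contraction $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\colon L\oplus_pM'\to L'\oplus_pM$ such that
\begin{equation}\label{eq:transfer}T=a+bS(1-dS)^{-1}c.\end{equation}
\end{enumerate}
\end{thm}

For questions of boundedness the hypothesis $\theta<1$ is only a normalization, and we obtain the following.

\begin{cor}\label{cor:isomorphic}
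For bounded full operators $S,T\in\Op$, the following are equivalent.
\begin{itemize}
\item Every Banach space $X$ with $\|S_X\|<\infty$ satisfies $\|T_X\|<\infty$.
\item For every $\eta>0$ with $\eta\|S\|<1$, we have $T=a+b\widehat S(1-d\widehat S)^{-1}c$ for an ultraproduct $\widehat S$ of finite $\ell_p$-direct sums of copies of $S$ and full regular operators $a,b,c,d$ with $\|d\|_\reg\le\eta$.
\end{itemize}
\end{cor}

The second main result needs no assumption on $B$, and is not confined to $L_p$ spaces. By a \emph{lattice} we mean a Banach space $L$ of classes of measurable scalar functions such that $f\in L$, $g$ measurable and $|g|\le|f|$ imply $g\in L$ and $\|g\|\le\|f\|$. We norm $L\otimes X$ by
\[\Big\|\sum_if_i\otimes x_i\Big\|=\Big\|\,\omega\mapsto\big\|\textstyle\sum_if_i(\omega)x_i\big\|_X\Big\|_L.\]
We fix an exponent $q$ and a class $\cL$ of lattices, in one of two situations.
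\begin{enumerate}[(I)]
\item $q=p$, and $\cL$ is the class of $L_p$ spaces.
\item $p<q\le\infty$, and $\cL$ is any class of lattices that contains $\K$ and is stable under finite $\ell_p$- and $\ell_q$-direct sums.
\end{enumerate}
The class of all lattices is an instance of (II), and so is the class of finite dimensional ones. We now let $\Op$ denote the linear maps from a subspace of a member of $\cL$ to a member of $\cL$, and keep all the definitions above. Theorems~\ref{thm:dlS} and~\ref{thm:realization} and Corollary~\ref{cor:isomorphic} concern situation (I).

\begin{defn}\label{defn:word}
Let $\Sigma(B)$ be the smallest class that contains $B$ and the identity maps of the members of $\cL$ and is stable under finite $\ell_p$- and $\ell_q$-direct sums. A \emph{$B$-word of length $m$} is a product
\[R_mS_mR_{m-1}\cdots R_1S_1R_0\]
with $S_j\in\Sigma(B)$ and $R_j\in\Op$ regular. Its \emph{cost} is $\prod_j\|R_j\|_\reg$. It \emph{represents} $T$ if it is defined on $\dom(T)$ and is equal to $T$ there.
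\end{defn}

\begin{thm}\label{thm:factorization}
In situation (I) or (II), let $B\subset\Op$ and let $T\in\Op$ have a finite dimensional domain. Then $\|T\|_B$ is the infimum of the costs of the $B$-words that represent $T$. It is enough to use words of the form $Q(RS)^mJ$ with $S\in\Sigma(B)$.

In situation (I), if the elements of $B$ are full, all the factors can be taken full. If $T$ and the elements of $B$ are finite matrices, all the factors can be taken to be finite matrices.
\end{thm}

So cancellation can be replaced by ordinary composition. Part (\ref{c2}) below answers Pisier's problem without leaving the class of full operators.

\begin{cor}\label{cor:bipolar}
\begin{enumerate}
\item\label{c1} In situation (I) or (II), the bipolar of $B$ is the smallest class $B'\subset\Op$ that contains $B$ and the regular contractions, is stable under composition and finite $\ell_p$- and $\ell_q$-direct sums, and contains $T$ whenever it contains $tT|_E$ for all $0<t<1$ and all finite dimensional $E\subset\dom(T)$.
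\item\label{c2} In situation (I), let $B$ consist of full operators. A full operator is in the bipolar of $B$ if and only if it is the pointwise limit of a net of $B$-words with full factors and cost at most $1$.
\end{enumerate}
\end{cor}

The next statement shows that in situation (II) we have a criterion for the inclusion between \emph{any} two classes closed under finite representability. No stability under direct sums is required of them.

\begin{prop}\label{prop:spaces}
In situation (II), $\prep{(A^\circ)}$ is the class of Banach spaces finitely representable in $A$.
\end{prop}

One would like a single statement combining the two theorems, namely an exact formula for every $B$ and every $T$ in its bipolar. Both natural versions of this are false. Let $U_t$ be the rotation of angle $t$ on $\ell_2^2$.

\begin{prop}\label{prop:examples}
Consider situation (I) with $p=2$. In both examples below, $\|T\|_B=1$ and $\sup_{S\in B}\|S\|=1$.
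\begin{enumerate}
\item\label{e1} Let $B=\{e^{-t^2}U_t:0<t\le1\}$ and $T=U_{\pi/4}$. Then condition (\ref{r2}) of Theorem~\ref{thm:realization} fails. Moreover the infimum $C_m$ of the costs of the words of length $m\geq 1$ representing $T$ satisfies
\[\frac1{9m}\le\log C_m\le\frac{\pi^2}{16m}.\]
In particular the infimum in Theorem~\ref{thm:factorization} is not attained, and it cannot be restricted to words of bounded length.
\item\label{e2} Let $B=\{U_{\pi/4}\}$ and $T=\bigoplus_{k\ge1}U_{\pi/4}^{\otimes k}$, acting on $\ell_2$. No $B$-word represents $T$, and no nonzero multiple of $T$ satisfies condition (\ref{r2}) of Theorem~\ref{thm:realization}.
\end{enumerate}
\end{prop}

Both theorems come from one inequality, Proposition~\ref{prop:key}, which involves an auxiliary map $h$. The encoding of spaces by seminorms on $\K^n$, the use of compactness and of the Hahn--Banach theorem, and the idea of an auxiliary function are taken from \cite{dlS}. Here separation produces a probability measure on seminorms. In situation (I) we take its barycentre. In situation (II) we alternate the two exponents, and this forces the measure to be carried by the polar of $B$. Using a second operation to pass from averages to points is an idea suggested by Strassen's theory of asymptotic spectra \cite{Strassen}.

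We then deal with $h$ in two ways. If it is reused $m$ times, its price is divided by $m$. This is the familiar passage from catalytic to asymptotic comparison in ordered monoids, see \cite{Fritz}. If $\theta<1$, the inequality itself bounds $h$, and we can take a limit. Formula \eqref{eq:transfer}, and the way it is deduced from condition (\ref{r2}), are modelled on Agler's realization theorem \cite{Agler}. Theorem~\ref{thm:factorization} has the shape of the Blecher--Paulsen factorization in operator algebras \cite{BP}.

\subsection*{Notation}
Measure spaces are arbitrary. A direct sum $L\oplus_rM$ of lattices is a lattice on the disjoint union of the underlying measure spaces, and direct sums of operators act coordinatewise. Compositions are taken on their natural domains. For $\xi\in\dom(T)\otimes X$ we abbreviate $(T\otimes\id_X)\xi$ to $T\xi$.

\subsection*{Organization of the paper}
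Section~\ref{sec:background} places the results in context, and Section~\ref{sec:prelim} collects the tools. The two main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:variants} derives Corollaries~\ref{cor:bipolar} and~\ref{cor:isomorphic} and Proposition~\ref{prop:spaces}. The examples are treated in the appendix.

\section{Background and motivation}\label{sec:background}

\subsection{Finite representability}
A space $X$ is \emph{finitely representable} in a class $A$ if, for every $\varepsilon>0$, each finite dimensional subspace of $X$ is $(1+\varepsilon)$-isomorphic to a subspace of a member of $A$. The number $\|T_X\|$ is the supremum of $\|T_Y\|$ over the finite dimensional $Y\subset X$, and $\|T_Y\|\le(1+\varepsilon)\|T_{Y'}\|$ when $Y$ and $Y'$ are $(1+\varepsilon)$-isomorphic. Hence every polar $\prep B$ is closed under finite representability.

In situation (I) polars are also stable under $\ell_p$-direct sums, by Fubini's theorem. Hernandez's theorem \cite{Hernandez}, \cite[Theorem 1.3]{dlS} says that there is no further constraint. Situation (II) removes this stability. It also admits operators between different exponents, such as the Fourier transform from $L_p$ to $L_{p'}$, and operators on mixed norm spaces.

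\subsection{Motivation}
Corollary~\ref{cor:isomorphic} turns implications between geometric properties into identities between scalar operators. For instance, let $1<p\le2$ and let $S\colon\ell_p\to L_p$ send the unit vectors to the Rademacher functions. Pisier's theorem that type $p$ implies $K$-convexity \cite{PisierK} is then equivalent to the existence of linear fractional expressions for the Rademacher projection in terms of $\widehat S$.

The length of a word also has a meaning. If a word of length $m$ and cost $C$ represents $T$, then
\begin{equation}\label{eq:length}
\|T_X\|\le C\max\Big(1,\sup_{S\in B}\|S_X\|\Big)^m\quad\text{for every }X.
\end{equation}
For example, Lorist and van Neerven \cite{LvN} showed that the vector-valued norm of the Hilbert transform can be of the order of the square of the UMD constant. So no word of length one in martingale transforms represents the Hilbert transform.

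Like Theorem~\ref{thm:dlS}, our results are existence statements. We do not use them to decide any particular open implication.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector-valued norms}
For a lattice $L$, a tuple $g=(g_1,\dots,g_n)\in L^n$ and a seminorm $N$ on $\K^n$, put
\[\Phi_g(N)=\|N(g_1,\dots,g_n)\|_L.\]
If $N(z)=\|\sum_iz_ix_i\|_X$, then $\Phi_g(N)=\|\sum_ig_i\otimes x_i\|$. Every seminorm has this form, with $X=X_N:=\K^n/\ker N$ and $x_i$ the class of the basis vector $e_i$. These $x_i$ span $X_N$, so for $S\in\Op$
\begin{equation}\label{eq:encoding}
\|S_{X_N}\|\le1\iff\Phi_{Sg}(N)\le\Phi_g(N)\ \text{ for all }g\in\dom(S)^n.
\end{equation}
We give the seminorms the distance $\rho(N,N')=\sup\{|N(z)-N'(z)|:\sum_i|z_i|\le1\}$. Then
\begin{equation}\label{eq:lipschitz}
|\Phi_g(N)-\Phi_g(N')|\le\rho(N,N')\sum_i\|g_i\|.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
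\item\label{b1} For fixed $X$, the condition $\|T_X\|\le1$ is stable under composition, finite $\ell_r$-direct sums ($1\le r\le\infty$) and pointwise limits of nets.
\item\label{b2} If $f_1,\dots,f_n\in L$ are linearly independent, there is $C$ such that $\max_i\|x_i\|\le C\|\sum_if_i\otimes x_i\|$ for all $X$ and all $x_i\in X$. Consequently, every operator with a finite dimensional domain is regular.
\end{enumerate}
\end{lem}
\begin{proof}
In (\ref{b1}), composition and direct sums are immediate. Limits are handled by the estimate $\|\sum g_i\otimes x_i\|\le\sum\|g_i\|\|x_i\|$.

For (\ref{b2}), choose $C$ with $\max|z_i|\le C\|\sum z_if_i\|$ for all scalars $z_i$. If $x^*$ is in the unit ball of $X^*$, then $|\sum x^*(x_i)f_i(\omega)|\le\|\sum f_i(\omega)x_i\|$. Hence $|x^*(x_j)|\le C\|\sum f_i\otimes x_i\|$, and we take the supremum over $x^*$. An operator $T$ on the span of the $f_i$ therefore has $\|T\|_\reg\le C\sum\|Tf_i\|$.
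\end{proof}

\subsection{Extension of regular operators}
We use the following theorem of Pisier, due to L\'evy for $p=1$.

\begin{thm}[{\cite[Theorem 3]{PisierReg}}]\label{thm:extension}
Let $\mu,\mu'$ be arbitrary measures. Every regular operator from a subspace of $L_p(\mu)$ to $L_p(\mu')$ extends to $L_p(\mu)$ with the same regular norm.
\end{thm}

In \cite{PisierReg} the subspace is closed, and the regular norm is $\sup_n\|T_{\ell_\infty^n}\|$. Neither point matters: we may first extend by continuity, and finite dimensional spaces embed almost isometrically in the spaces $\ell_\infty^n$.

\subsection{Ultraproducts}
Let $\cU$ be an ultrafilter on a set $I$. An ultraproduct $M=(M_i)_\cU$ of $L_p$ spaces, with the lattice operations defined coordinatewise, is an $L_p$ space \cite{Heinrich}. If $g_i\in M_i^n$ is a bounded family with class $g\in M^n$, then for every seminorm $N$ on $\K^n$
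\begin{equation}\label{eq:ultra}
\Phi_g(N)=\lim_\cU\Phi_{g_i}(N).
\end{equation}
Indeed, when $N$ is the maximum of the moduli of finitely many linear forms, $N(g)$ is a lattice expression in $g$, and \eqref{eq:ultra} is clear. Such seminorms are dense for $\rho$, and \eqref{eq:lipschitz} gives the general case.

The ultraproduct $S$ of uniformly bounded operators $S_i\colon\dom(S_i)\subset M_i\to M_i'$ acts coordinatewise on the classes of bounded families in $\prod_i\dom(S_i)$. It is full if the $S_i$ are. By \eqref{eq:ultra},
\begin{equation}\label{eq:ultranorm}
\|S_X\|\le\sup_i\|(S_i)_X\|.
\end{equation}

\section{The space of seminorms on $\K^n$}\label{sec:main}

The following proposition is the common source of the two main theorems.

\begin{prop}\label{prop:key}
In situation (I) or (II), let $T\in\Op$ have a finite dimensional domain $E$, and assume $\|T\|_B<1$. There are $S\in\Sigma(B)$ and a linear map $h\colon E\to\dom(S)$ such that, for every Banach space $X$ and every $\xi\in E\otimes X$,
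\begin{equation}\label{eq:key}
\|T\xi\|^p+\|h\xi\|^p\le\|\xi\|^p+\|Sh\xi\|^p.
\end{equation}
In situation (I), $S$ can be taken to be a finite $\ell_p$-direct sum of elements of $B$.
\end{prop}

Inequality \eqref{eq:key} says precisely that $(f,Shf)\mapsto(Tf,hf)$ is a regular contraction between the $\ell_p$-direct sums.

\subsection{Cones of inequalities}
Fix $n\ge1$. Let $\cN$ be the set of seminorms $N$ on $\K^n$ with $\sum_iN(e_i)^p=1$. They satisfy $|N(z)-N(z')|\le\sum|z_i-z'_i|$, so $(\cN,\rho)$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{eq:lipschitz}, each $\Phi_g$ lies in the space $C(\cN)$ of real continuous functions on $\cN$. Put
\[\cN_B=\{N\in\cN:X_N\in\prep B\}.\]
For finite $r\in\{p,q\}$, put
\[\cP_r=\{\Phi_g^r-\Phi_{Sg}^r:\ S\in\Sigma(B),\ g\in\dom(S)^n\}\subset C(\cN).\]
This is a convex cone, because $g$ can be scaled and $\Sigma(B)$ is stable under $\ell_r$-direct sums. We write $\overline{\cP_r}$ for its uniform closure.

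\begin{lem}\label{lem:weights}
Assume $p<q<\infty$, and let $\{r,s\}=\{p,q\}$. Let $L\in\cL$ and $k\in L^n$ be such that $\alpha:=\Phi_k$ does not vanish on $\cN$. Then $\alpha^{s-r}\,\overline{\cP_r}\subset\overline{\cP_s}$.
\end{lem}
\begin{proof}
Let $u=\Phi_g^r-\Phi_{Sg}^r\in\cP_r$ and $t>0$. Apply the definition of $\cP_s$ to the operator $\id_L\oplus_rS\in\Sigma(B)$ and the tuple $(k_i,t^{1/r}g_i)_{i\le n}$. This gives
\[\frac1t\Big[(\alpha^r+t\Phi_g^r)^{s/r}-(\alpha^r+t\Phi_{Sg}^r)^{s/r}\Big]\in\cP_s.\]
The function $\alpha$ is bounded away from $0$ on $\cN$. So, as $t\to0$, this expression converges uniformly to $\frac sr\alpha^{s-r}u$. Thus $\alpha^{s-r}\cP_r\subset\overline{\cP_s}$, and multiplication by $\alpha^{s-r}$ is continuous on $C(\cN)$.
\end{proof}

\subsection{Measures that are positive on $\cP_p$}

\begin{lem}\label{lem:measure}
Let $\mu$ be a probability measure on $\cN$ such that $\int u\,d\mu\ge0$ for all $u\in\cP_p$.
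\begin{enumerate}
\item\label{m1} In situation (I), there is $N_\mu\in\cN_B$ such that $\Phi_g(N_\mu)^p=\int\Phi_g^p\,d\mu$ for every $n$-tuple $g$ in an $L_p$ space.
\item\label{m2} In situation (II), the support of $\mu$ is contained in $\cN_B$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{m1}) Put $N_\mu(z)=(\int N(z)^pd\mu(N))^{1/p}$. By Minkowski's inequality it is a seminorm, and it belongs to $\cN$. The stated identity is Fubini's theorem, as $g$ vanishes outside a $\sigma$-finite set. So $\Phi_{Sg}(N_\mu)\le\Phi_g(N_\mu)$ for all $S\in B$ and $g\in\dom(S)^n$. By \eqref{eq:encoding}, $N_\mu\in\cN_B$.

(\ref{m2}) Fix $S\colon\dom(S)\subset M\to M'$ in $B$ and $g\in\dom(S)^n$. Write $u=\Phi_g^p-\Phi_{Sg}^p$ as $u^+-u^-$, the difference of its positive and negative parts. It is enough to show that $\int u^-d\mu=0$. Indeed, $u$ is then nonnegative on the support of $\mu$ by continuity, and \eqref{eq:encoding} applies since $S$ and $g$ are arbitrary.

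If $q=\infty$, use the operator $\id_M\oplus_\infty S$ and the tuple $(g_i,g_i)_{i\le n}$. They show that $\cP_p$ contains $\Phi_g^p-\max(\Phi_g,\Phi_{Sg})^p=-u^-$, which settles this case.

If $q<\infty$, let $e$ be the basis of $\ell_p^n\in\cL$, so that $\Phi_e=1$ on $\cN$. The tuples $(e_i,g_i)_{i\le n}$ in $\ell_p^n\oplus_pM$ and $(e_i,Sg_i)_{i\le n}$ in $\ell_p^n\oplus_pM'$ give the nonvanishing functions
\[\alpha=(1+\Phi_g^p)^{1/p},\qquad\beta=(1+\Phi_{Sg}^p)^{1/p}.\]
By Lemma~\ref{lem:weights}, $\beta^{q-p}\,\overline{\cP_p}\subset\overline{\cP_q}$ and $\alpha^{p-q}\,\overline{\cP_q}\subset\overline{\cP_p}$. Hence $\overline{\cP_p}$ is stable under multiplication by $w=(\beta/\alpha)^{q-p}$, and $\int w^ju\,d\mu\ge0$ for all integers $j\ge0$. Now $w\le1$ where $u\ge0$, and $w>1$ where $u<0$. Therefore
\[\int w^ju^-\,d\mu\le\int w^ju^+\,d\mu\le\int u^+\,d\mu<\infty.\]
Letting $j\to\infty$, monotone convergence shows that $u^-=0$ almost everywhere.
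\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume $E\ne0$. Let $f=(f_1,\dots,f_n)$ be a basis of $E$, and put $\psi=\Phi_f^p-\Phi_{Tf}^p$. By Lemma~\ref{lem:basic}(\ref{b2}), $\Phi_f>0$ on $\cN$. Since $\|T\|_B<1$, it follows that
\begin{equation}\label{eq:psi}\psi>0\quad\text{on }\cN_B.\end{equation}

We claim that $\psi-u>0$ on all of $\cN$ for some $u\in\cP_p$. If not, the convex set $\psi-\cP_p$ is disjoint from the open convex cone of strictly positive functions in $C(\cN)$. By the Hahn--Banach and Riesz theorems, there is then a probability measure $\mu$ on $\cN$ such that $\int(\psi-u)\,d\mu\le0$ for all $u\in\cP_p$. As $\cP_p$ is a cone, we get
\[\int\psi\,d\mu\le0\qquad\text{and}\qquad\int u\,d\mu\ge0\quad\text{for all }u\in\cP_p.\]
But Lemma~\ref{lem:measure} and \eqref{eq:psi} give $\int\psi\,d\mu>0$. Indeed, in situation (I) this integral equals $\psi(N_\mu)$, and in situation (II) $\psi$ is strictly positive on the support of $\mu$. This contradiction proves the claim.

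Write $u=\Phi_g^p-\Phi_{Sg}^p$, and define $h$ by $hf_i=g_i$. The inequality
\[\Phi_{Tf}^p+\Phi_g^p\le\Phi_f^p+\Phi_{Sg}^p\]
holds on $\cN$, hence at every seminorm by homogeneity. At the seminorm $z\mapsto\|\sum z_ix_i\|_X$ it is \eqref{eq:key} for $\xi=\sum f_i\otimes x_i$.

In situation (I), $S$ is a finite $\ell_p$-direct sum of elements of $B$ and of identity maps. The latter contribute equally to both sides of \eqref{eq:key} and can be deleted. If nothing is left, take any $S\in B$ and $h=0$.
\end{proof}

\begin{rem}
This already contains the nontrivial direction of Theorem~\ref{thm:dlS}. Let $R_0$ be the regular contraction $(f,Shf)\mapsto(Tf,hf)$. Up to a permutation of the summands, $R_0\oplus S$ sends $(f,k)$ to $(Tf,k)$, where $k=(Shf,hf)$. One applies this to $tT|_E$ with $t<1$ close to $1$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:factorization}}
If $X\in\prep B$, then $\|S_X\|\le1$ for every $S\in\Sigma(B)$, by Lemma~\ref{lem:basic}(\ref{b1}). So $\|T\|_B$ is at most the cost of any word that represents $T$.

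For the converse, by homogeneity it is enough to assume $\|T\|_B<1$ and to find words of cost arbitrarily close to $1$ or smaller. Write $T\colon E\subset L\to L'$. Let $S_0\colon\dom(S_0)\subset M\to M'$ and $h$ be given by Proposition~\ref{prop:key}. Let $R_0$ be the regular contraction $(f,S_0hf)\mapsto(Tf,hf)$. Fix $m\ge1$, and put
\[Z=\ell_p^m(L)\oplus_p\ell_p^m(L')\in\cL,\qquad S=\id_Z\oplus_pS_0\in\Sigma(B).\]
We write elements of $Z\oplus_pM$ and of $Z\oplus_pM'$ as $(u;v;w)$, with $u\in L^m$ and $v\in(L')^m$. Define
\begin{align*}
Jf&=m^{-1/p}(f,\dots,f;\ 0,\dots,0;\ hf)\qquad(f\in E),\\
R(u;v;w)&=(u_2,\dots,u_m,0;\ v_2,\dots,v_m,v';\ w'),\quad\text{where }(v',w')=R_0(u_1,w),\\
Q(u;v;w)&=m^{1/p-1}(v_1+\dots+v_m).
\end{align*}
Here $J\colon E\to Z\oplus_pM$ and $Q\colon Z\oplus_pM\to L'$. The operator $R$ takes values in $Z\oplus_pM$, and is defined on those $(u;v;w)\in Z\oplus_pM'$ for which $(u_1,w)\in\dom(R_0)$.

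The operator $R$ discards one coordinate, applies $R_0$ to two others and moves the rest, so $\|R\|_\reg\le1$. H\"older's inequality gives $\|Q\|_\reg\le1$. By Lemma~\ref{lem:basic}(\ref{b2}) the map $h$ is regular, and
\[\|J\|_\reg^p\le1+\|h\|_\reg^p/m.\]
By induction on $j\le m$, the vector $(RS)^jJf$ is well defined and
\[(RS)^jJf=m^{-1/p}\big(\underbrace{f,\dots,f}_{m-j},0,\dots,0;\ 0,\dots,0,\underbrace{Tf,\dots,Tf}_{j};\ hf\big).\]
Hence $Q(RS)^mJf=Tf$ for all $f\in E$. This word has cost at most $(1+\|h\|_\reg^p/m)^{1/p}$. Since $h$ does not depend on $m$, this bound tends to $1$.

Suppose finally that we are in situation (I) and that the elements of $B$ are full. Then $S$ and $Q$ are full, and Theorem~\ref{thm:extension} replaces $J$ and $R$ by full operators with the same regular norms. Since $S_0$ is a finite direct sum of elements of $B$, all the spaces involved are finite dimensional when $T$ and the elements of $B$ are finite matrices. \qed

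\subsection{Proof of Theorem~\ref{thm:realization}}
(\ref{r1})$\Rightarrow$(\ref{r2}). Let $I$ be the set of pairs $i=(E,t)$, where $E\subset\dom(T)$ is a finite dimensional subspace and $0<t<1$. Direct it by increasing $E$ and $t$, and let $\cU$ be an ultrafilter containing all final segments.

For $i=(E,t)$ we have $\|tT|_E\|_B<1$. So Proposition~\ref{prop:key} gives a finite $\ell_p$-direct sum $S_i$ of elements of $B$ and a linear map $h_i\colon E\to\dom(S_i)$ with
\begin{equation}\label{eq:keyi}
t^p\|T\xi\|^p+\|h_i\xi\|^p\le\|\xi\|^p+\|S_ih_i\xi\|^p\qquad(\xi\in E\otimes X).
\end{equation}
Take $X=\K$ and use $\|S_i\|\le\theta$. This gives $(1-\theta^p)\|h_if\|^p\le\|f\|^p$, that is,
\[\|h_i\|\le(1-\theta^p)^{-1/p}\quad\text{for every }i.\]
Let $S$ be the ultraproduct of the $S_i$. For $f\in\dom(T)$ let $hf$ be the class of $(h_if)_i$, where $h_if=0$ if $f\notin E$. Then $h\colon\dom(T)\to\dom(S)$ is linear and bounded. Every $\xi\in\dom(T)\otimes X$ satisfies \eqref{eq:keyi} on a final segment. By \eqref{eq:ultra} we can take the limit along $\cU$, and we obtain \eqref{eq:key} for all such $\xi$. This is (\ref{r2}).

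(\ref{r2})$\Rightarrow$(\ref{r1}). Let $X\in\prep B$ and $\xi\in\dom(T)\otimes X$. By \eqref{eq:ultranorm}, $\|Sh\xi\|\le\|h\xi\|<\infty$. So \eqref{eq:key} gives $\|T\xi\|\le\|\xi\|$.

Now let $T$ and the elements of $B$ be full. Then $S$ is full and $\|S\|\le\theta$, so $1-dS$ is invertible on $M$ for every contraction $d\colon M'\to M$.

(\ref{r2})$\Rightarrow$(\ref{r3}). By Theorem~\ref{thm:extension}, the map in (\ref{r2}) extends to a full regular contraction $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Being an extension means that
\begin{equation}\label{eq:loop}T=a+bSh,\qquad h=c+dSh.\end{equation}
The second equation gives $h=(1-dS)^{-1}c$, and the first one becomes \eqref{eq:transfer}.

(\ref{r3})$\Rightarrow$(\ref{r2}). The map $h=(1-dS)^{-1}c$ is bounded and satisfies \eqref{eq:loop}. So the map in (\ref{r2}) is a restriction of the given regular contraction. \qed

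\begin{rem}
If $B$ consists of a single matrix $S_0\colon\ell_p^k\to\ell_p^l$, then each $S_i$ has the form $S_0\otimes\id_{\ell_p^{m_i}}$. So $S$ is simply $S_0\otimes\id_{M_0}$ for an $L_p$ space $M_0$.
\end{rem}

\section{Variants of the duality}\label{sec:variants}

\subsection{Generating the bipolar}
\begin{proof}[Proof of Corollary~\ref{cor:bipolar}]
By Lemma~\ref{lem:basic}(\ref{b1}) the bipolar has all the properties listed in (\ref{c1}), and it contains the limits described in (\ref{c2}).

Conversely, let $\|T\|_B\le1$, let $E\subset\dom(T)$ be finite dimensional and let $0<t<1$. By Theorem~\ref{thm:factorization}, $tT|_E$ is represented by a word $W_{E,t}$ of cost at most $1$. After rescaling, its regular factors are regular contractions. Composing it with the inclusion map of $E$, which is also a regular contraction, we see that $tT|_E$ lies in any class $B'$ as in (\ref{c1}). Hence so does $T$.

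In the setting of (\ref{c2}) we choose $W_{E,t}$ with full factors. Then $W_{E,t}f=tTf$ as soon as $f\in E$, so the net $(W_{E,t})$ converges pointwise to $T$.
\end{proof}

\subsection{The isomorphic duality}
\begin{proof}[Proof of Corollary~\ref{cor:isomorphic}]
Assume the first condition, fix $\eta$, and put $B=\{\eta S\}$. Then $\|T\|_B<\infty$. Otherwise there would be spaces $X_k\in\prep B$ with $\|T_{X_k}\|\to\infty$, and their $\ell_p$-direct sum $X$ would satisfy $\|S_X\|\le1/\eta$ and $\|T_X\|=\infty$. Choose $C>\|T\|_B$ and apply Theorem~\ref{thm:realization} to $T/C$. We get
\[T=Ca+(C\eta b)\widehat S\big(1-(\eta d)\widehat S\big)^{-1}c.\]
Here $a,b,c,d$ are regular contractions, being blocks of one. This is the second condition.

Conversely, let $X\neq0$ satisfy $\|S_X\|<\infty$, and choose $\eta$ with $\eta\|S_X\|<1$. Then also $\eta\|S\|<1$, and $T=a+\sum_{j\ge0}b\widehat S(d\widehat S)^jc$ in operator norm. By \eqref{eq:ultranorm} and Lemma~\ref{lem:basic}(\ref{b1}),
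\[\|T_X\|\le\|a\|_\reg+\frac{\|b\|_\reg\|c\|_\reg\|S_X\|}{1-\eta\|S_X\|}<\infty.\qedhere\]
\end{proof}

The coefficients depend on $\eta$. We do not know whether a single power series in $\widehat S$, convergent for every $X$ with $\|S_X\|<\infty$, can always be found.

\subsection{The bipolar of a class of spaces}
\begin{proof}[Proof of Proposition~\ref{prop:spaces}]
Polars are closed under finite representability, which gives one inclusion. For the other, suppose that $X$ is not finitely representable in $A$. Then $X$ has a subspace $Y=(\K^n,N_0)$ which, for some $\varepsilon>0$, is not $(1+\varepsilon)$-isomorphic to any subspace of a member of $A$.

Let $\cN_A$ be the closure in $\cN$ of the set of seminorms $z\mapsto\|\sum z_ix_i\|$ that lie in $\cN$ and come from vectors $x_1,\dots,x_n$ in a member of $A$. By the choice of $Y$, it contains no multiple of $N_0$. Let $(z^j)_{j\ge1}$ be dense in the unit sphere of $Y$. The compact sets
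\[\{N\in\cN_A:N(z^1)=\dots=N(z^m)\}\]
decrease with $m$ and have empty intersection. So one of them is empty, and we fix the corresponding $m$. Since $p<q$, the equality case of H\"older's inequality and compactness give $\gamma>1$ such that
\begin{equation}\label{eq:holder}
\gamma\,m^{1/q-1/p}\,\big\|(N(z^j))_{j\le m}\big\|_p\le\big\|(N(z^j))_{j\le m}\big\|_q\qquad(N\in\cN_A).
\end{equation}

Let $g_i=(z_i^j)_{j\le m}\in\ell_q^m$ for $1\le i\le n$. Let $S$ be $\gamma m^{1/q-1/p}$ times the inclusion of the span of the $g_i$ into $\ell_p^m$. Then $S\in\Op$, and \eqref{eq:holder} reads $\Phi_{Sg}\le\Phi_g$ on $\cN_A$. Thus $S\in A^\circ$. On the other hand $\Phi_{Sg}(N_0)=\gamma\Phi_g(N_0)\neq0$, so $\|S_X\|\ge\gamma>1$. Hence $X\notin\prep{(A^\circ)}$.
\end{proof}

\appendix
\section{On the hypotheses of the main theorems}

We prove Proposition~\ref{prop:examples}. Both examples are tested on spaces close to Hilbert space. Let $0<\delta\le1$, $1/r=(1+\delta)/2$, $n=2^k$ and $X=\ell_r^n$.

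For $0\le t\le1$, the matrix $U_t$ has norm $1$ on $\ell_2^2(\ell_2^n)$, and norm at most $\cos t+\sin t\le e^t$ on $\ell_2^2(\ell_1^n)$. Complex interpolation of mixed norms \cite[Section 5.1]{BL} gives
\begin{equation}\label{eq:interp}\|(U_t)_X\|\le e^{\delta t}.\end{equation}
The real case follows from the complex one by restriction.

Let $V=U_{\pi/4}^{\otimes k}$, an $n\times n$ matrix with entries $\pm n^{-1/2}$, and let $\xi=\sum_je_j\otimes e_j\in\ell_2^n\otimes X$. Then
\begin{equation}\label{eq:test}
\|\xi\|^2=n,\qquad\|V\xi\|^2=n^{1+\delta},\qquad\|h\xi\|^2\le n^{1+\delta}\|h\|^2
\end{equation}
for every linear map $h$ from $\ell_2^n$ to an $L_2$ space. The last estimate holds because $\|x\|_r\le n^{\delta/2}\|x\|_2$ on $\K^n$. Consequently, if \eqref{eq:key} holds for a multiple $\gamma V$ of $V$, and if $\|S_X\|^2\le1+\kappa$ with $\kappa\ge0$, then
\begin{equation}\label{eq:obstruction}|\gamma|^2\le n^{-\delta}+\kappa\|h\|^2.\end{equation}
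In both examples $\K\in\prep B$, so that $\|T\|_B\ge1$.

\begin{proof}[Proof of Proposition~\ref{prop:examples}(\ref{e1})]
With $t=\pi/(4m)$ we have $T=e^{\pi^2/(16m)}(e^{-t^2}U_t)^m$. This gives the upper bound for $C_m$, and also $\|T\|_B\le1$.

Take $n=2$, so that $V=T$. By \eqref{eq:interp}, every $S\in B$ satisfies
\[\|S_X\|\le\sup_te^{\delta t-t^2}\le e^{\delta^2/4}.\]
The same bound holds for direct sums and their ultraproducts. If condition (\ref{r2}) of Theorem~\ref{thm:realization} held, \eqref{eq:obstruction} would give
\[1-2^{-\delta}\le(e^{\delta^2/2}-1)\|h\|^2\qquad(0<\delta\le1),\]
which is false for small $\delta$.

Finally, \eqref{eq:length} and \eqref{eq:test} give $2^{\delta/2}\le C_me^{m\delta^2/4}$. The choice $\delta=(\log2)/m$ yields $\log C_m\ge(\log2)^2/(4m)\ge1/(9m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(\ref{e2})]
The matrix $U_{\pi/4}^{\otimes k}$ is a product of $k$ matrices, each of which is a direct sum of copies of $U_{\pi/4}$ up to a permutation of the coordinates. Hence $\|T\|_B\le1$.

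By \eqref{eq:test}, $T$ is not regular. But $U_{\pi/4}$ is regular, and so is every operator represented by a $B$-word. So no word represents $T$.

Suppose that $\gamma T$ satisfies condition (\ref{r2}) of Theorem~\ref{thm:realization}, and restrict to the $k$-th block. By \eqref{eq:interp} and \eqref{eq:obstruction},
\[|\gamma|^2\le2^{-k\delta}+(e^{\pi\delta/2}-1)\|h\|^2.\]
Letting $k\to\infty$ and then $\delta\to0$, we find $\gamma=0$.
\end{proof}

\end{document}
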